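\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Optimal porosity of minimal Cheeger sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 49Q10, 53A10. Secondary: 31B15}
\keywords{Cheeger problem; minimal Cheeger set; porosity; trace inequality; capillarity}

\begin{document}

\begin{abstract}
We characterize, in every dimension and up to a common factor in the radii, the families of balls that can be removed from a ball so that the remaining set is a minimal Cheeger set. The same characterization holds in a $C^2$ minimal Cheeger set if and only if its mean curvature stays strictly below its Cheeger constant. The critical radius of a hole at distance $\e$ from the unit sphere is asymptotic to $\frac{2\sqrt2}{3\pi}\e^{3/2}$ in $\R^2$ and to $\e/\sqrt{2|\log\e|}$ in $\R^3$, and it is of order $\e$ in higher dimension. We also determine all the compact sets that occur as the set of boundary points of density $1$ of a minimal Cheeger domain. These results sharpen and extend two planar examples of Leonardi and Saracco.
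\end{abstract}

\maketitle

\section*{Introduction}

The Cheeger constant of a bounded set $\Omega\subset\R^n$, $n\ge2$, with positive volume and finite perimeter is
\begin{equation}\label{eq:h}
h(\Omega)=\inf\left\{\frac{P(E)}{|E|}\,:\ E\subset\Omega,\ |E|>0\right\},
\end{equation}
and the minimizers are the Cheeger sets of $\Omega$; see \cite{Cheeger} and the survey \cite{Leo}. We call $\Omega$ \emph{self-Cheeger} if it is a minimizer, and a \emph{minimal Cheeger set} if it is the only one up to null sets.

Minimal Cheeger sets are the natural cross-sections for capillarity in zero gravity with perfect wetting. Giusti \cite{Giusti} proved that on a smooth minimal Cheeger set the equation
\begin{equation}\tag{PMC}\label{eq:PMC}
\dv\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=h(\Omega)\qquad\text{in }\Omega
\end{equation}
has exactly one solution up to additive constants. By \cite[Theorem 4.1]{LSpmc} and \cite{Sar18}, smoothness can be replaced by $\Hm^{n-1}(\de\Omega\cap\Omega^{(1)})=0$, where $\Omega^{(1)}$ is the set of points of density $1$. Geometric criteria for minimality are known for convex sets \cite{ACC,Giusti} and for simply connected planar sets \cite{Chen,LNS,Sar21}; they are reviewed in \cite{Sar24}. Planar sets with finitely many convex holes appear in \cite{BCN}, and balls with infinitely many holes have recently been used in the study of trace inequalities \cite{SWZ}.

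The work closest to ours is that of Leonardi and Saracco \cite{LS}, who built two irregular minimal Cheeger sets in the plane. In the first one, $\de\Omega\cap\Omega^{(1)}$ contains a fat Cantor set. The second one is the unit disk minus a sequence of disks with radii $r_j$, whose centers lie in specified directions at distance $\e_j$ from the unit circle. Its minimality is proved in \cite[Theorem 3.2]{LS} under the conditions
\begin{equation}\label{eq:LS}
\e_1<\tfrac14,\qquad \e_{j+1}\le\tfrac3{10}\e_j,\qquad r_j\le2^{-18}\e_j^3 .
\end{equation}
We are not aware of any later improvement of \eqref{eq:LS}. One may then ask how large the holes can really be and, more generally, which configurations of holes preserve minimality.

In Section \ref{sec:general} we answer the second question for arbitrary families of disjoint balls in any dimension. We introduce an explicit quantity $M$, which depends only on the centers and the radii, and we denote by $\Omega_\lambda$ the set obtained by removing the balls after multiplying their radii by $\lambda\in(0,1)$. Theorem \ref{thm:main} states that
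\begin{align*}
\lambda^{n-1}M\le c\quad&\Longrightarrow\quad\Omega_\lambda\text{ is a minimal Cheeger set},\\
\Omega_\lambda\text{ is self-Cheeger}\quad&\Longrightarrow\quad\lambda^{n-1}M\le C\,h(\Omega_\lambda).
\end{align*}
The ambient set can be a ball, or any $C^2$ minimal Cheeger set whose mean curvature is strictly smaller than its Cheeger constant. This curvature condition is necessary (Proposition \ref{prop:curv}). For geometrically decreasing $\e_j$, the optimal size of the holes turns out to be
\begin{equation}\label{eq:psi}
\psi_2(\e)=\e^{3/2},\qquad \psi_3(\e)=\e\,|\log\e|^{-1/2},\qquad \psi_n(\e)=\e\quad(n\ge4).
\end{equation}

In Section \ref{sec:compact} we deduce the general form of the first example of \cite{LS}. A compact set equals $\de\Omega\cap\Omega^{(1)}$ for some minimal Cheeger domain $\Omega$ if and only if it is Lebesgue negligible and has connected complement. In particular $\de\Omega$ can have Hausdorff dimension $n$.

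In Section \ref{sec:sharp} we find the best constants in front of $\psi_2$ and $\psi_3$. The last condition in \eqref{eq:LS} can be replaced by $r_j\le\frac29\e_j^{3/2}$, whatever the directions of the centers. For the directions chosen in \cite{LS}, after filling finitely many holes, minimality holds if $\limsup r_j\e_j^{-3/2}<\frac{2\sqrt2}{3\pi}$ and fails if the opposite strict inequality holds. We do not compute the best constant for $n\ge4$.

The proofs in \cite{LS} analyze the circular arcs bounding a planar Cheeger set. Our main tool is instead a trace inequality, which bounds the perimeter of the holes absorbed by a set $A$ in terms of the cost of removing $A$. The two conditions defining $M$ are modeled on classical ones: the growth condition of Meyers and Ziemer \cite{MZ} for traces of $BV$ functions, and the capacity and energy conditions of Maz'ya \cite{Mazya} and Kerman and Sawyer \cite{KS} for traces of $W^{1,2}$ functions.

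\section{Preliminaries}

We write $B_r(x)$ for the open ball, $B_r=B_r(0)$ and $\omega_n=|B_1|$. The reduced boundary of a set $A$ of finite perimeter is $\de^*A$, and $\nu_A$ is its outer normal. We refer to \cite{AFP} for compactness, slicing, and the Gauss--Green and coarea formulas. Integrals on hypersurfaces are taken with respect to $\Hm^{n-1}$. Except in topological statements, sets are identified up to null sets. As in \cite{LS}, a \emph{domain} is a connected open set $\Omega$ that contains every $x$ such that $|B_r(x)\setminus\Omega|=0$ for some $r>0$. By compactness and the isoperimetric inequality, \eqref{eq:h} has a minimizer, and every minimizer satisfies
\begin{equation}\label{eq:vol}
|E|\ge\omega_n\big(n/h(\Omega)\big)^n .
\end{equation}

A set $G$ of finite perimeter is \emph{indecomposable} if it has no partition into two sets of positive volume whose perimeters add up to $P(G)$.

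\begin{thm}[{\cite[Theorem 1]{ACMM}}]\label{thm:ACMM}
Every set $A$ of finite perimeter has an at most countable partition into indecomposable sets $G_l$ of positive volume with $P(A)=\sum_lP(G_l)$. Every indecomposable subset of $A$ is contained in one of the $G_l$.
\end{thm}

Throughout the paper $U$ is a bounded domain with $C^2$ boundary $\Sigma$ and outer normal $\nu$. We denote by $\kappa$ the sum of the principal curvatures of $\Sigma$, and we set $h_0=h(U)$ and $d=\dist(\cdot,\Sigma)$. We fix a small $\delta_0\in(0,1)$ such that $(y,s)\mapsto y-s\nu(y)$ is a $C^1$ diffeomorphism of $\Sigma\times[0,\delta_0]$ onto $\overline U\cap\{d\le\delta_0\}$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $U$. Our assumption on $U$ will be
\begin{equation}\tag{S}\label{eq:S}
U\text{ is a minimal Cheeger set and }\max_\Sigma\kappa<h_0 .
\end{equation}
It holds for $B_1$, where $\kappa=n-1$ and $h_0=n$.

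\begin{defin}[Cost of removing a set]
For $A\subset U$ of finite perimeter and $h\ge0$ we set
\[
F_h(A)=P(U\setminus A)-P(U)+h|A|=P(A;U)-\Hm^{n-1}(\de^*A\cap\Sigma)+h|A|.
\]
\end{defin}

If $E$ is a Cheeger set of $U\setminus H$ and $h=h(U\setminus H)$, then $h\ge h_0$ and $U\setminus E$ minimizes $F_h$ among the subsets of $U$ containing $H$. Moreover, for every $X\in C^1(\overline U;\R^n)$ with $X=\nu$ on $\Sigma$, the Gauss--Green formula gives
\begin{equation}\label{eq:GG}
F_h(A)=\int_{\de^*A\cap U}(1+X\cdot\nu_A)+\int_A(h-\dv X).
\end{equation}
For $U=B_1$, $h=n$ and $X(x)=x$, the last integral vanishes.

The next lemma is standard; compare \cite[Lemma 3.5]{LS}.

\begin{lem}[Density estimate]\label{lem:density}
Let $B_R(z)\subset U$, and suppose that $F_h(A)\le F_h(A\setminus B_s(z))$ for all $s<R$. If $|A\cap B_R(z)|\le\omega_n(R/4)^n$, then $|A\cap B_{R/2}(z)|=0$.
\end{lem}

\begin{proof}
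Let $V(s)=|A\cap B_s(z)|$. For a.e.\ $s$ we have $P(A;B_s(z))\le V'(s)$, hence $n\omega_n^{1/n}V^{1-1/n}\le P(A\cap B_s(z))\le2V'$. If $V(R/2)>0$, integration over $(R/2,R)$ gives $V(R)^{1/n}>\omega_n^{1/n}R/4$.
\end{proof}

\begin{lem}[Stability]\label{lem:stab}
Assume \eqref{eq:S}. There exists $c>0$ such that every $A\subset U$ of finite perimeter with $|A|\le|U|/2$ satisfies
\[
P(A)\ge(h_0+c)|A|\qquad\text{and}\qquad F_{h_0}(A)\ge c|A|.
\]
\end{lem}

\begin{proof}
The infimum of $P(A)/|A|$ in this class is attained, so it exceeds $h_0$ by the minimality of $U$. If the second inequality fails for every $c$, then for all large $k$ a minimizer $A_k$ of $F_{h_0-1/k}$ in this class has negative cost. Any $L^1$ limit point $A$ of $(A_k)$ satisfies $F_{h_0}(A)\le0$. Thus $U\setminus A$ is a Cheeger set of $U$, and therefore $|A_k|\to0$. By Lemma \ref{lem:density}, $A_k$ is eventually contained in any given neighborhood of $\Sigma$. Apply \eqref{eq:GG} with $X=-\nabla d$ near $\Sigma$. Since $\dv X=\kappa<h_0$ on $\Sigma$, we get $F_{h_0-1/k}(A_k)\ge0$ for large $k$, a contradiction.
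\end{proof}

We say that closed balls $H_j\subset U$ are \emph{isolated} if each has positive distance from the union of the others. In this case $\Omega=U\setminus\bigcup_jH_j$ satisfies $P(\Omega)=P(U)+\sum_jP(H_j)$. Indeed $P(\Omega)\ge\sum_jP(H_j)$ by locality, and if the series converges then $D\chi_\Omega=D\chi_U-\sum_jD\chi_{H_j}$ is a sum of mutually singular measures.

\begin{lem}[Competitors]\label{lem:test}
Let the balls $H_j$ be isolated, let $\Omega=U\setminus\bigcup_jH_j$ be self-Cheeger, and let $h=h(\Omega)$. For every $A\subset U$ of finite perimeter,
\begin{equation}\label{eq:test}
\sum_{H_j\subset A}P(H_j)\le F_h(A).
\end{equation}
If $u:\Sigma\to[0,\delta_0]$ is Lipschitz and $A_u=\{y-s\nu(y):y\in\Sigma,\ 0<s<u(y)\}$, then
\begin{equation}\label{eq:graph}
\sum_{H_j\subset A_u}P(H_j)\le\int_\Sigma\Big(\frac{1+Cu}{2}|\nabla u|^2+(h-\kappa)u+Chu^2\Big).
\end{equation}
\end{lem}

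\begin{proof}
Let $H=\bigcup_jH_j$. Inequality \eqref{eq:test} follows from
\[
\sum_jP(H_j)+h|H|=F_h(H)\le F_h(A\cup H)\le F_h(A)+\sum_{H_j\not\subset A}P(H_j)+h|H|.
\]
Let $W$ be the tangential differential of $\nu$. The map $y\mapsto y-u(y)\nu(y)$ parametrizes the boundary of $U\setminus A_u$, and its Jacobian is
\[
\det(\mathrm{Id}-uW)\sqrt{1+|(\mathrm{Id}-uW)^{-1}\nabla u|^2}\le1-\kappa u+Cu^2+\tfrac{1+Cu}2|\nabla u|^2 .
\]
Since $|A_u|\le\int_\Sigma(u+Cu^2)$, we obtain \eqref{eq:graph} from \eqref{eq:test}.
\end{proof}

\section{Minimal Cheeger sets with arbitrary porosity}\label{sec:general}

Let $\D$ be a nonempty family of pairwise disjoint open balls $D_j=B_{r_j}(x_j)\subset U$. We set
\[
\e_j=d(x_j),\qquad m_j=r_j^{n-1},\qquad \Omega_\lambda=U\setminus\bigcup_j\overline{B_{\lambda r_j}(x_j)}.
\]
The balls may accumulate inside $U$, so $\Omega_\lambda$ need not be open. Given $0<t\le1$, a \emph{$t$-cluster} is a finite set $J$ of indices such that $t\le\e_j<2t$ and $|x_i-x_j|\le\sqrt t$ for all $i,j\in J$. Its mass and its energy are
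\[
m(J)=\sum_{j\in J}m_j,\qquad\En_t(J)=\sum_{i,j\in J}m_im_j\,g_t(|x_i-x_j|),
\]
where the terms with $i=j$ are included and
\[
g_t(s)=\begin{cases}
t^{-3/2}&\text{if }n=2,\\
t^{-2}\log\big(2+\frac{\sqrt t}{t+s}\big)&\text{if }n=3,\\
t^{-2}(t+s)^{3-n}&\text{if }n\ge4.
\end{cases}
\]
We define $M(\D)\in[1,\infty]$ as the least $M$ such that
\begin{align}
\sum_{D_j\subset B_s(z)}m_j&\le Ms^{n-1}&&\text{for all }z\in\R^n\text{ and }s>0,\tag{P}\label{eq:P}\\
\En_t(J)&\le M\,m(J)&&\text{for all }t\in(0,1]\text{ and all $t$-clusters }J.\tag{E}\label{eq:E}
\end{align}
In the plane, \eqref{eq:E} simply reads $\sum_{j\in J}r_j\le Mt^{3/2}$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:S}. There exist $c,C>0$, depending only on $U$, such that the following hold for every $\D$ and every $\lambda\in(0,1)$.
\begin{itemize}
\item[(i)] If $\lambda^{n-1}M(\D)\le c$, then $\Omega_\lambda$ is a minimal Cheeger set.
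\item[(ii)] If $\Omega_\lambda$ is self-Cheeger, then $\lambda^{n-1}M(\D)\le C\,h(\Omega_\lambda)$. This is also true for $\lambda=1$ if the balls $\overline{D_j}$ lie in $U$ and are isolated.
\end{itemize}
In particular, the following are equivalent: $M(\D)<\infty$; $\Omega_\lambda$ is self-Cheeger for some $\lambda\in(0,1)$; $\Omega_\lambda$ is a minimal Cheeger set for all small $\lambda>0$.
\end{thm}

We prepare the proof with three lemmas. Set $\theta=2^{-n(n+2)}\omega_n$ and, for $A\subset U$, define the set of indices \emph{absorbed} by $A$ as
\[
I(A)=\big\{j:\ |A\cap B_{r_j/4}(x_j)|\ge\theta(r_j/4)^n\big\}.
\]
The first lemma says that minimality can only fail if some set costs no more than the holes it absorbs.

\begin{lem}\label{lem:reduction}
Let $H_j\subset B_{r_j/16}(x_j)$ be closed balls with $\sum_jP(H_j)<\infty$. Suppose that $\Omega=U\setminus\bigcup_jH_j$ is not a minimal Cheeger set. Then there exist a Cheeger set $E$ of $\Omega$ and a set $A\subset U\setminus E$ with $|A|>0$ such that
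\[
F_{h_0}(A)\le\sum_{j\in I(A)}\big(P(H_j)+h_0|H_j|\big).
\]
\end{lem}

\begin{proof}
Take a Cheeger set $E\ne\Omega$. Set $h=h(\Omega)$, $H=\bigcup_jH_j$, $\tilde A=U\setminus E$ and $I=I(\tilde A)$. Let $j\notin I$ and $z\in\de B_{r_j/8}(x_j)$. The ball $B_{r_j/16}(z)$ lies in $B_{r_j/4}(x_j)\setminus H$, and $\theta\le16^{-n}\omega_n$, so Lemma \ref{lem:density} applies to it. Hence $\tilde A$ is negligible in a neighborhood of $\de B_{r_j/8}(x_j)$. Setting $A_j=\tilde A\cap B_{r_j/8}(x_j)$ and $A=\tilde A\setminus\bigcup_{j\notin I}A_j$, we obtain $I(A)=I$ and
\[
F_h(A)+\sum_{j\notin I}\big(P(A_j)+h|A_j|\big)=F_h(\tilde A)\le F_h(H)=\sum_j\big(P(H_j)+h|H_j|\big).
\]
We have $A_j\supset H_j$, hence $P(A_j)\ge P(H_j)$. Moreover $A\supset\bigcup_{j\in I}H_j$ and $h\ge h_0$. Therefore
\[
F_{h_0}(A)+h\sum_{j\notin I}|A_j\setminus H_j|\le\sum_{j\in I}\big(P(H_j)+h_0|H_j|\big).
\]
If $|A|=0$, then $I=\emptyset$ and this inequality gives $\tilde A=H$, against the choice of $E$.
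\end{proof}

Fix $t_0\in(0,\delta_0/8]$ so small that, for each $a\in\Sigma$, the set $\Sigma\cap B_{\sqrt{t_0}}(a)$ lies in a portion of $\Sigma$ which is a graph with slope at most $1$ over the tangent disk of radius $\sqrt{t_0}$ at $a$. For $t\le t_0$, $t\le\e_j<2t$ and $y\in\Sigma$ we define
\[
k(s)=\int_{\min\{s,8\sqrt t\}}^{8\sqrt t}\tau^{2-n}\,d\tau,\qquad \gamma_j(y)=|y-x_j|^{2-n}\chi_{B_{8\sqrt t}(x_j)}(y).
\]
Computing the integral, one finds
\begin{equation}\label{eq:k}
c\,t^2g_t(s)\le k(6t+s)\le k(t+s)\le C\,t^2g_t(s)\qquad\text{for }0\le s\le\sqrt t.
\end{equation}

\begin{lem}\label{lem:kernel}
If $t\le t_0$ and $J$ is a $t$-cluster, then $\int_\Sigma\big(\sum_{j\in J}m_j\gamma_j\big)^2\le Ct^2\En_t(J)$.
\end{lem}

\begin{proof}
Let $i,j\in J$ and $\ell=t+|x_i-x_j|\le2\sqrt t$. By \eqref{eq:k} it suffices to show $\int_\Sigma\gamma_i\gamma_j\le Ck(\ell)$. By symmetry we may integrate only where $|y-x_j|\le|y-x_i|$. There $|y-x_i|\ge\max\{t,|x_i-x_j|/2\}\ge\ell/3$, so the integrand is at most $C\gamma_j(y)\max\{\ell,|y-x_j|\}^{2-n}$. We sum over dyadic annuli centered at $x_j$, using $\Hm^{n-1}(\Sigma\cap B_s(x_j))\le Cs^{n-1}$. This bounds the integral by $C\ell^{3-n}+Ck(\ell)\le Ck(\ell)$.
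\end{proof}

\begin{lem}[Trace inequality]\label{lem:trace}
Assume \eqref{eq:S} and $M=M(\D)<\infty$. If $A\subset U$ has finite perimeter and $|A|\le|U|/2$, then
\[
\sum_{j\in I(A)}m_j\le CM\,F_{h_0}(A).
\]
\end{lem}

\begin{proof}
The field $X=-(1-d/\delta_0)_+^2\nabla d$ is of class $C^1$ on $\overline U$, equals $\nu$ on $\Sigma$, and satisfies $1-|X|\ge c\,d$. Consider the nonnegative measure
\[
\mu=(1+X\cdot\nu_A)\,\Hm^{n-1}\llcorner(\de^*A\cap U)+(1+\|\dv X\|_\infty)\chi_A\,dx.
\]
By \eqref{eq:GG} and Lemma \ref{lem:stab}, $\mu(U)\le F_{h_0}(A)+C|A|\le CF_{h_0}(A)$. It is thus enough to bound the sum by $CM\mu(U)$. For $j\in I(A)$ let $s_j$ be the largest $s\in[r_j/4,\e_j/4]$ such that $|A\cap B_s(x_j)|\ge\theta s^n$.

\emph{Step 1: the indices with $s_j<\e_j/8$.} Let $V(s)=|A\cap B_s(x_j)|$, so that $V(s_j)\ge\theta s_j^n$ and $V(2s_j)<\theta(2s_j)^n$. The Gauss--Green formula for $X$ on $A\cap B_s(x_j)$ gives, for a.e.\ $s<2s_j$,
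\[
n\omega_n^{1/n}V(s)^{1-1/n}\le P(A\cap B_s(x_j))\le\mu(B_s(x_j))+2V'(s).
\]
Integrating over $(s_j,2s_j)$ and using the value of $\theta$, we find
\[
n2^{n+2}\theta s_j^n\le s_j\,\mu(B_{2s_j}(x_j))+2^{n+1}\theta s_j^n.
\]
Hence $s_j^{n-1}\le C\mu(B_{2s_j}(x_j))$. By Vitali's lemma we select disjoint balls $B_{2s_i}(x_i)$ so that each $B_{2s_j}(x_j)$ meets a selected ball with $s_j\le2s_i$. Then $D_j\subset B_{14s_i}(x_i)$, because $r_j\le4s_j$. By \eqref{eq:P}, the indices of this step have total mass at most $M\sum_i(14s_i)^{n-1}\le CM\mu(U)$.

All the remaining indices of $I(A)$ satisfy
\begin{equation}\label{eq:thick}
|A\cap B_{\e_j/4}(x_j)|\ge\theta(\e_j/8)^n.
\end{equation}
If one of them has $\e_j\ge t_0$, then $\mu(U)\ge|A|\ge c$, and we are done since $\sum_jm_j\le CM$ by \eqref{eq:P}. Otherwise we divide them into the classes $I_t$ defined by $t\le\e_j<2t$, with $t=t_0/2,t_0/4,\dots$. The layers $L_t=U\cap\{t/2<d<7t/2\}$ have bounded overlap, so it remains to prove
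\begin{equation}\label{eq:layer}
\sum_{j\in I_t}m_j\le CM\mu(L_t).
\end{equation}

\emph{Step 2: from the set $A$ to a function on $\Sigma$.} Fix $\phi\in C_c^\infty(B_{3/2})$ with $0\le\phi\le1$ and $\phi=1$ on $B_{5/4}$. Define
\[
w(x)=t^{-n}\int_A\phi\Big(\frac{z-x}t\Big)dz,\qquad p(y)=y-2t\nu(y),\qquad v(y)=w(p(y))\quad(y\in\Sigma),
\]
and $f=|\nabla v|+v/\sqrt t$. We have $0\le w\le C$, $|\nabla w|\le C/t$ and $f\le C/t$. We claim that
\begin{equation}\label{eq:dirichlet}
t^2\int_\Sigma f^2\le C\mu(L_t).
\end{equation}
Fix $y\in\Sigma$, and let $B^y=B_{3t/2}(p(y))\subset L_t$ and
\[
\xi=\nabla w(p(y))=-t^{-n}\int_{\de^*A}\phi\Big(\frac{z-p(y)}t\Big)\nu_A(z).
\]
For $z\in B^y$ we have $|X(z)-\nu(y)|\le Ct\le C(1-|X(z)|)$. Consequently $1+\nu(y)\cdot\nu_A\le C(1+X\cdot\nu_A)$ on $\de^*A\cap B^y$, and
\[
|\xi|-\xi\cdot\nu(y)\le t^{-n}\int_{\de^*A\cap B^y}(1+\nu(y)\cdot\nu_A)\le Ct^{-n}\mu(B^y).
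\]
The differential of $p$ is bounded and maps the tangent space at $y$ into itself. Therefore
\[
|\nabla v(y)|^2\le C\big(|\xi|^2-(\xi\cdot\nu(y))^2\big)\le\frac Ct\big(|\xi|-\xi\cdot\nu(y)\big)\le Ct^{-n-1}\mu(B^y).
\]
Also $v(y)^2\le Cv(y)\le Ct^{-n}\mu(B^y)$, so that $t^2f(y)^2\le Ct^{1-n}\mu(B^y)$. For fixed $z$, the set $\{y\in\Sigma:z\in B^y\}$ has measure at most $Ct^{n-1}$. Fubini's theorem now gives \eqref{eq:dirichlet}.

\emph{Step 3: use of the energy condition.} Let $j\in I_t$ and let $a\in\Sigma$ be the point nearest to $x_j$. Then $B_{\e_j/4}(x_j)\subset B_{5t/4}(p(a))$, hence $v(a)\ge8^{-n}\theta$ by \eqref{eq:thick}. Every $g\in C^1_c(\R^{n-1})$ satisfies $|g(0)|\le C\int|\nabla g(y)||y|^{2-n}dy$. We apply this in graph coordinates at $a$ to the product of $v$ and a cut-off at scale $\sqrt t$, and obtain
\[
1\le C\int_{\Sigma\cap B_{\sqrt t}(a)}f(y)|y-a|^{2-n}.
\]
Since $f\le C/t$, the ball $B_{\eta t}(a)$ contributes at most $C\eta$ to the right-hand side. We fix $\eta$ so that this is at most $1/2$. On the rest of the region of integration, $|y-x_j|\le C|y-a|$ and $|y-x_j|<3\sqrt t$. Hence $1\le C\int_\Sigma f\gamma_j$.

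Partition $\R^n$ into cubes $Z$ of diameter $\sqrt t$, and let $Z^*$ be the $8\sqrt t$-neighborhood of $Z$. Any finite $J\subset I_t$ with centers in $Z$ is a $t$-cluster. By Lemma \ref{lem:kernel} and \eqref{eq:E},
\[
m(J)\le C\int_\Sigma f\sum_{j\in J}m_j\gamma_j\le Ct\,\|f\|_{L^2(\Sigma\cap Z^*)}\sqrt{M\,m(J)}.
\]
Thus $m(J)\le CMt^2\int_{\Sigma\cap Z^*}f^2$. The sets $Z^*$ have bounded overlap. Taking the supremum over $J$, summing over $Z$ and using \eqref{eq:dirichlet}, we get \eqref{eq:layer}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of (i)]
Write $M=M(\D)$ and let $\lambda^{n-1}M$ be small. Then $\lambda<1/16$, because $M\ge1$. Since $\sum_jm_j\le CM$ and $|\Omega_\lambda|\ge(1-\lambda^n)|U|$,
\[
h(\Omega_\lambda)\le P(\Omega_\lambda)/|\Omega_\lambda|\le h_0+C\lambda^{n-1}M.
\]
By Lemma \ref{lem:stab}, every Cheeger set of $\Omega_\lambda$ then has volume larger than $|U|/2$. If $\Omega_\lambda$ is not a minimal Cheeger set, Lemma \ref{lem:reduction} provides $A$ with $0<|A|\le|U|/2$. By Lemmas \ref{lem:stab} and \ref{lem:trace}, this set satisfies
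\[
0<F_{h_0}(A)\le C\lambda^{n-1}\sum_{j\in I(A)}m_j\le C\lambda^{n-1}M\,F_{h_0}(A).
\]
This is impossible when $\lambda^{n-1}M$ is small enough.
\end{proof}

\begin{proof}[Proof of (ii)]
For $\lambda<1$ the closed shrunk balls are isolated, and the constant of the shrunk family is at least $\lambda^{n-1}M(\D)$. It therefore suffices to treat $\lambda=1$ with isolated holes. Let $h=h(\Omega_1)\ge h_0$. The set $A=U\cap B_s(z)$ has $F_h(A)\le Chs^{n-1}$, so \eqref{eq:test} gives \eqref{eq:P} with $M=Ch$. In particular $\sum_jm_j\le Ch$. This gives \eqref{eq:E} for $t>t_0$, since then $g_t\le C$.

Let $J$ be a nonempty $t$-cluster with $t\le t_0$, and define $v(y)=\sum_{i\in J}m_ik(|y-x_i|)$ on $\Sigma$. Since $|\nabla v|+v/\sqrt t\le9\sum_{i\in J}m_i\gamma_i$, Lemma \ref{lem:kernel} gives
\[
\int_\Sigma\big(t^2|\nabla v|^2+tv^2\big)\le Ct^4\En_t(J).
\]
If $j\in J$ and $x\in D_j$, then $d(x)<4t$, and the point $y\in\Sigma$ nearest to $x$ satisfies $|y-x_j|<6t$. Therefore
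\[
v(y)\ge v_j:=\sum_{i\in J}m_ik(6t+|x_i-x_j|).
\]
Given $\tau>0$, let $u=5t\min\{1,v^2/\tau^2\}$. Then $D_j\subset A_u$ whenever $v_j\ge\tau$, and \eqref{eq:graph} yields
\[
\sum_{j\in J,\ v_j\ge\tau}m_j\le Ch\int_\Sigma\big(|\nabla u|^2+u\big)\le Ch\,t^4\En_t(J)\,\tau^{-2}.
\]
Using \eqref{eq:k} and integrating in $\tau$, we conclude that
\begin{align*}
ct^2\En_t(J)\le\sum_{j\in J}m_jv_j&\le\int_0^\infty\min\big\{m(J),\,Ch\,t^4\En_t(J)\tau^{-2}\big\}\,d\tau\\
&\le Ct^2\sqrt{h\,m(J)\,\En_t(J)}.
\end{align*}
This is \eqref{eq:E} with $M=Ch$.
\end{proof}

\subsection{Optimal rates and the curvature assumption}

Recall the functions $\psi_n$ defined in \eqref{eq:psi}.

\begin{cor}\label{cor:rates}
Assume \eqref{eq:S}. Let $x_j\in U$, $\e_j=d(x_j)\le1/2$ and $\Omega=U\setminus\bigcup_j\overline{B_{r_j}(x_j)}$.
\begin{itemize}
\item[(i)] For every $q\in(0,1)$ there exists $c_q=c_q(U)>0$ such that, if $\e_{j+1}\le q\e_j$ and $r_j\le c_q\psi_n(\e_j)$ for all $j$, then $\Omega$ is a minimal Cheeger set.
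\item[(ii)] If the holes lie in $U$ and are isolated, and $\Omega$ is self-Cheeger, then $r_j\le Ch(\Omega)^{1/(n-1)}\psi_n(\e_j)$ for all $j$.
\end{itemize}
\end{cor}

\begin{proof}
For $t\le1/2$, $g_t(0)$ is comparable to $\psi_n(t)^{1-n}$. Hence (ii) follows from Theorem \ref{thm:main}(ii), applied to clusters with one element.

For (i), consider any radii $R_j\le\frac{1-q}4\psi_n(\e_j)\le\frac{1-q}2\e_j$. The balls $B_{R_j}(x_j)$ are disjoint. If $B_s(z)$ contains at least two of them and $j$ is the least index involved, then $2s\ge(1-q)\e_j$, while $\sum_{i\ge j}R_i^{n-1}\le\e_j^{n-1}$. The cardinality of a $t$-cluster is bounded in terms of $q$, and its elements satisfy $R_j^{n-1}g_t(0)\le C$. Thus \eqref{eq:P} and \eqref{eq:E} hold with $M=M(n,q)$. We conclude by Theorem \ref{thm:main}(i), with a fixed small $\lambda$ and $R_j=r_j/\lambda$.
\end{proof}

\begin{rem}
If in Theorem \ref{thm:main}(i) the holes accumulate only at $\Sigma$, then $\Omega_\lambda$ is a domain with $\de\Omega_\lambda\cap\Omega_\lambda^{(1)}=\emptyset$. By the results of \cite{LSpmc,Sar18} recalled in the Introduction, \eqref{eq:PMC} has a solution on $\Omega_\lambda$, unique up to additive constants.
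\end{rem}

\begin{prop}\label{prop:curv}
Let $U$ be a $C^2$ minimal Cheeger set with $\kappa(y_0)\ge h_0$ at some $y_0\in\Sigma$. Then there is a family $\D$ with $M(\D)<\infty$ such that no $\Omega_\lambda$, $0<\lambda<1$, is self-Cheeger.
\end{prop}

\begin{proof}
Let $Q_j$ be the Whitney cubes of $U$ with side at most a small number $\ell_0$, and let $\eta$ be their total volume. Let $D_j\subset Q_j$ be the concentric ball with $m_j=|Q_j|$. If $B_s(z)$ contains two or more of these balls, the corresponding cubes lie in $U\cap B_{Cs}(z)$, which gives \eqref{eq:P}. In a $t$-cluster $J$, the cubes with centers in a ball of radius $s\ge t$ have total volume at most $Cts^{n-1}$. A dyadic summation then gives $\sum_{i\in J}m_ig_t(|x_i-x_j|)\le C$ for each $j\in J$, and \eqref{eq:E} follows.

Suppose that $\Omega_\lambda$ is self-Cheeger. Then $h(\Omega_\lambda)\le h_0+C\eta\lambda^{n-1}$. Apply \eqref{eq:graph} to $u(y)=\rho^3\phi((y-y_0)/\rho)$, where $\phi$ is the cut-off of Lemma \ref{lem:trace}. For small $\rho$, the cubes contained in $A_u$ have total volume at least $c\rho^{n+2}$. As $\rho\to0$ we obtain
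\[
c\lambda^{n-1}\rho^{n+2}\le C\big(\eta\lambda^{n-1}+o(1)\big)\rho^{n+2}.
\]
Hence $\eta\ge c$, with $c$ independent of $\lambda$ and $\ell_0$. This is false for small $\ell_0$.
\end{proof}

\section{Minimal Cheeger sets with a prescribed compact set in their boundary}\label{sec:compact}

We now let the holes accumulate inside the ball. Since we ask for a domain, simply deleting a negligible compact set is not allowed.

\begin{thm}\label{thm:compact}
Let $K\subset\R^n$ be compact. There exists a domain $\Omega$ which is a minimal Cheeger set and satisfies $\de\Omega\cap\Omega^{(1)}=K$ if and only if $|K|=0$ and $\R^n\setminus K$ is connected. In this case $\Omega$ can be chosen so that $\de\Omega\setminus K$ is smooth and $\Hm^{n-1}(\de\Omega)=P(\Omega)+\Hm^{n-1}(K)$.
\end{thm}

\begin{proof}
Suppose that $\Omega$ exists. Then $K\subset\Omega^{(1)}\setminus\Omega$ is negligible by Lebesgue's density theorem. Being connected, $\Omega$ lies in one component of $\R^n\setminus K$. Any other component would contain an open ball whose boundary touches $K$, and $\Omega$ could not have density $1$ at the touching point.

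Conversely, we may assume $\emptyset\ne K\subset B_{1/4}$. Since $K$ is nowhere dense, there are distinct points $x_j\in B_{1/2}\setminus K$, $j\ge1$, whose set of accumulation points is exactly $K$. Set
\[
\delta_j=\dist\big(x_j,K\cup\{x_i:i\ne j\}\big)>0,\qquad r_j=2^{-j-2}\delta_j.
\]
The balls $D_j=B_{r_j}(x_j)$ are disjoint and lie in $B_1\setminus K$. If $B_s(z)$ contains at least two of them, then each of these has $\delta_j\le2s$. Hence \eqref{eq:P} holds with $M=1$. Nonempty clusters only occur for $t>1/4$, so \eqref{eq:E} holds with a finite constant. By Theorem \ref{thm:main} with $U=B_1$, for small $\lambda$ the open set
\[
\Omega=B_1\setminus\Big(K\cup\bigcup_jH_j\Big),\qquad H_j=\overline{B_{\lambda r_j}(x_j)},
\]
is a minimal Cheeger set, because it differs from $\Omega_\lambda$ by a null set.

The boundary of $\Omega$ is the disjoint union of $\de B_1$, $K$ and the spheres $\de H_j$, which gives the last assertion. Every neighborhood of a point of $K$ contains a hole. The set $B_1\setminus K$ is connected, and a path in it meets only finitely many holes, around which it can be diverted. Thus $\Omega$ is a domain.

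Finally, let $z\in K$. If $H_j$ meets $B_s(z)$, then $\delta_j\le2s$, hence $r_j\le2^{-j}s$. The least such index tends to infinity as $s\to0$. Therefore $|B_s(z)\setminus\Omega|=o(s^n)$. At all other boundary points the density is $1/2$.
\end{proof}

A fat Cantor set in a line gives a planar domain with the property exhibited in \cite[Section 2]{LS}. Taking $K=K'\times[0,1]^{n-1}$, with $K'\subset\R$ compact and negligible, one obtains boundaries of any Hausdorff dimension in $[n-1,n]$.

\section{Minimal Cheeger sets with critical porosity near their boundary}\label{sec:sharp}

In this section $U=B_1$. We consider pairwise disjoint closed balls $H_j=\overline{B_{r_j}(x_j)}\subset B_1$, $j\ge1$, such that the numbers $\e_j=1-|x_j|$ satisfy
\[
\e_1\le1/4,\qquad\e_{j+1}\le\e_j/2.
\]
We set $\Omega^k=B_1\setminus\bigcup_{j\ge k}H_j$. The holes are isolated and $\sum_jr_j<\infty$, so $h(\Omega^k)\to n$ as $k\to\infty$. Let
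\[
\Phi(\e)=2\int_{1-\e}^1\sqrt{1-\rho^2}\,d\rho,\qquad c_*=\frac{2\sqrt2}{3\pi}.
\]
Thus $\Phi(\e)$ is the area of a cap of height $\e$ of the unit disk, and
\begin{equation}\label{eq:Phi}
2\pi c_*\e^{3/2}\sqrt{1-\e/2}\le\Phi(\e)\le2\pi c_*\e^{3/2}.
\end{equation}

\begin{thm}\label{thm:plane}
Let $n=2$ and $L=\limsup_jr_j\e_j^{-3/2}$.
\begin{itemize}
\item[(i)] If $2\pi\sum_{i\ge j}r_i(1+r_i)\le\Phi(\e_j)$ for all $j$, then every $\Omega^k$ is a minimal Cheeger set.
\item[(ii)] If $L>c_*$, then $\Omega^k$ is not self-Cheeger for any sufficiently large $k$.
\item[(iii)] If $L<c_*$, and $|x_{j+N}-x_j|/\sqrt{\e_j}\to\infty$ as $j\to\infty$ for each $N\ge1$, then $\Omega^k$ is a minimal Cheeger set for all large $k$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:space}
Let $n=3$.
\begin{itemize}
\item[(i)] If $\limsup_j\e_j^{-2}|\log\e_j|\sum_{i\ge j}r_i^2<1/2$, then $\Omega^k$ is a minimal Cheeger set for all large $k$.
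\item[(ii)] If $\limsup_j\e_j^{-2}|\log\e_j|\,r_j^2>1/2$, then no $\Omega^k$ is self-Cheeger.
\end{itemize}
\end{thm}

\begin{rem}
Suppose that $\e_{j+1}\le\frac3{10}\e_j$, as in \eqref{eq:LS}, and that $r_j\le\frac29\e_j^{3/2}$. Then the holes are disjoint and $r_j\le1/36$. By \eqref{eq:Phi},
\[
2\pi\sum_{i\ge j}r_i(1+r_i)\le\frac{4\pi}9\cdot\frac{37}{36}\cdot\frac{\e_j^{3/2}}{1-(3/10)^{3/2}}<1.72\,\e_j^{3/2}<\frac{2\sqrt7}3\e_j^{3/2}\le\Phi(\e_j),
\]
so Theorem \ref{thm:plane}(i) applies. The centers in \cite{LS} have polar angles $\frac{\pi j_2}{2(j_1+1)}$, with the pairs $1\le j_2\le j_1$ in lexicographic order. For fixed $N$ and large $j_1$, two centers $N$ steps apart are at distance at least $c/j_1$, while their distance from $\de B_1$ is at most $2^{-j_1}$. Hence they satisfy the separation assumption in (iii), and $c_*$ is the exact threshold for that example.
\end{rem}

The planar result rests on two lemmas. We shall use the following facts from slicing theory, valid for almost every member of a family of parallel lines or concentric circles. If it meets a set $G$ in zero length, then it cuts $G$ into two parts whose perimeters add up to $P(G)$. If it meets both $G$ and its complement in positive length, then it contains at least two points of $\de^*G$.

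We call $G\subset B_1\subset\R^2$ a \emph{boundary piece} if it is indecomposable, $|G|\le\pi/6$ and $\Hm^1(\de^*G\cap\de B_1)>0$.

\begin{lem}\label{lem:piece}
Let $n=2$. Suppose that $2\pi\sum_{i\ge j}r_i(1+r_i)<\e_j$ for all $j\ge k$, and that $\Omega^k$ is not a minimal Cheeger set. Then there exists a boundary piece $G$ such that $I=\{i\ge k:H_i\subset G\}$ is nonempty and
\begin{equation}\label{eq:piece}
F_2(G)\le2\pi\sum_{i\in I}r_i(1+r_i).
\end{equation}
\end{lem}

\begin{proof}
Let $H=\bigcup_{i\ge k}H_i$ and $h=h(\Omega^k)$. Take a Cheeger set $E\ne\Omega^k$ and set $A=B_1\setminus E$. We have $h\le(2\pi+\frac14)/(\pi-\frac18)<2.17$, so $|A|\le\pi/6$ by \eqref{eq:vol}. Decompose $A$ as in Theorem \ref{thm:ACMM}. Each hole lies in one component. The cost $F_h$ is additive over the components, because so are the perimeter, the volume and the trace on $\de B_1$. Since $F_h(A)\le F_h(H)$ and $A\ne H$, some component $G$, which is not one of the holes, satisfies $F_h(G)\le F_h(G\cap H)$. As $h\ge2$, this implies \eqref{eq:piece}. Moreover $F_2(G)>0$, so $I\ne\emptyset$.

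Let $j=\min I$, and suppose that $\Hm^1(\de^*G\cap\de B_1)=0$. Then $F_2(G)=P(G)+2|G|$. If $I=\{j\}$, this is strictly larger than $F_2(H_j)$, against \eqref{eq:piece}. If $I$ contains some $i>j$, then by indecomposability almost every line that crosses the segment $[x_i,x_j]$ orthogonally contains two points of $\de^*G$. Hence $P(G)\ge2|x_i-x_j|\ge\e_j$, again against \eqref{eq:piece}.
\end{proof}

\begin{lem}\label{lem:cost}
Let $G$ be a boundary piece and $0<\e\le1/3$. If $|G\cap B_{1-\e}|>0$, then $F_2(G)\ge\Phi(\e)$.
\end{lem}

\begin{proof}
Let $E=B_1\setminus G$, so that $F_2(G)=P(E)-2|E|$. By indecomposability, $\de B_\rho$ meets $G$ in positive length for a.e.\ $\rho\in(1-\e,1)$. Let $Z$ be the set of radii in this interval for which $\Hm^1(E\cap\de B_\rho)=0$, and fix $\eta>0$. If $|Z|=0$, set $R=1$. Otherwise choose $R\in Z$ such that $|Z\cap(0,R)|<\eta$ and $P(E)=P(E\cap B_R)+P(E\setminus B_R)$. In both cases $E'=E\cap B_R$ satisfies
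\[
F_2(G)\ge P(E')-2|E'|,\qquad|E'|\ge\tfrac49\pi-\tfrac16\pi>\tfrac\pi4.
\]
Let $\tau(x)$ be a unit vector orthogonal to $x$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
1\pm\frac{x\cdot e}R\ge\sqrt{1-|x|^2/R^2}\;|e\cdot\tau(x)|\qquad\text{for }|e|=1,\ 0<|x|\le R.
\end{equation}
For a.e.\ $\rho\in(1-\e,R)\setminus Z$, the circle $\de B_\rho$ contains two points of $\de^*E'$. By \eqref{eq:CS} and the coarea formula,
\[
P(E')-\frac2R|E'|=\int_{\de^*E'}\Big(1-\frac{x\cdot\nu_{E'}}R\Big)\ge\Psi(R)-2\eta,
\]
where $\Psi(R)=2\int_{1-\e}^R\sqrt{1-\rho^2/R^2}\,d\rho$. Now $\Psi'(R)\le2\int_0^1s^2(1-s^2)^{-1/2}ds=\pi/2$, while $(2/R-2)|E'|\ge(1-R)\pi/2$. Therefore $F_2(G)\ge\Psi(1)-2\eta=\Phi(\e)-2\eta$, and we let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

\begin{proof}[Proof of (i)]
By \eqref{eq:Phi}, $\Phi(\e)<\e$ for $\e\le1/4$. If $\Omega^k$ is not a minimal Cheeger set, take $G$ and $I$ from Lemma \ref{lem:piece} and let $j=\min I$. Then $F_2(G)\le\Phi(\e_j)$. Since $G\supset H_j$, Lemma \ref{lem:cost} applies with some $\e>\e_j$ and gives a contradiction.
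\end{proof}

\begin{proof}[Proof of (ii)]
Let $\Omega^k$ be self-Cheeger and $h=h(\Omega^k)$. By Corollary \ref{cor:rates}, $r_j=O(\e_j^{3/2})$. Fix $\delta>0$, and let $s$ be the arc distance from $x_j/|x_j|$ on $\de B_1$. Set $\ell=\sqrt{2(1+\delta)\e_j}$ and $u=\frac12(\ell-s)_+^2$. For large $j$ we have $H_j\subset A_u$. Since $\frac12\int|\nabla u|^2=\int u=\ell^3/3$ and $\kappa=1$, \eqref{eq:graph} gives $2\pi r_j\le(1+o(1))h\ell^3/3$. Letting $j\to\infty$ and then $\delta\to0$, we find $L\le c_*h(\Omega^k)/2$. This fails for large $k$, because $h(\Omega^k)\to2$.
\end{proof}

\begin{proof}[Proof of (iii)]
Choose $\beta<1$ such that $2\pi r_i(1+r_i)\le\beta\Phi(\e_i)$ for all large $i$. Let $\delta\in(0,1)$ be a small number depending only on $\beta$, to be fixed at the end. Suppose that $k$ is large and that $\Omega^k$ is not a minimal Cheeger set. Lemma \ref{lem:piece} provides $G$ and $I$ such that, with $j=\min I\ge k$,
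\begin{equation}\label{eq:beta}
F_2(G)\le\beta\sum_{i\in I}\Phi(\e_i)\le C\e_j^{3/2}.
\end{equation}
By Lemmas \ref{lem:cost} and \ref{lem:stab}, $|G\cap B_{2/3}|=0$ and $|G|\le C\e_j^{3/2}$.

By \eqref{eq:GG} with $X(x)=x$, the part of $\de^*G\cap B_1$ where $x\cdot\nu_G>0$ has length at most $F_2(G)$. The rays from the origin that meet this part thus have angular measure at most $C\e_j^{3/2}$. On almost every other ray, the section of $G$ is either empty or a single interval ending on $\de B_1$. By the bound on $|G|$, this interval is longer than $\delta\e_j$ only for a set of angles of measure at most $C\sqrt{\e_j}/\delta$. Hence, outside a set of angles of measure at most $C\sqrt{\e_j}/\delta$, both traces of $\chi_G$ on the ray vanish in $B_{1-\delta\e_j}$. We call such rays good.

Let $I'=\{i\in I:\e_i>\delta\e_j\}$. Its elements satisfy $j\le i\le j+\log_2(1/\delta)$. By the separation assumption, the angles between the points $x_i$, $i\in I'$, exceed any given multiple of $\sqrt{\e_j}$ when $k$ is large. We can therefore enclose these points in disjoint open sectors $S_i$ bounded by good rays.

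For a.e.\ $\rho\in(1-\e_i,1-\delta\e_j)$, the arc $S_i\cap\de B_\rho$ meets $G$ in positive length, since otherwise $G\cap S_i\cap B_\rho$ and the rest of $G$ would decompose $G$. Thus $\de B_\rho$ contains two points of $\de^*(G\cap S_i)$. As the rays are good, for a.e.\ such $\rho$ these points lie in $S_i\cap\de^*G$. By \eqref{eq:GG}, \eqref{eq:CS} with $R=1$, and the coarea formula,
\[
F_2(G)\ge\sum_{i\in I'}\big(\Phi(\e_i)-\Phi(\delta\e_j)\big)\ge\sum_{i\in I}\Phi(\e_i)-C\delta^{3/2}(1+|\log\delta|)\,\Phi(\e_j).
\]
This contradicts \eqref{eq:beta} if $C\delta^{3/2}(1+|\log\delta|)<1-\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:space}}

\begin{proof}[Proof of (i)]
Choose $\beta<1$ such that $\sum_{i\ge j}F_3(H_i)\le2\pi\beta\e_j^2/|\log\e_j|$ for all large $j$. Fix $\delta\in(0,1/4)$ with $(1-2\delta)^2>\beta$. In this proof the constants may depend on $\delta$, and $o(1)$ refers to $k\to\infty$.

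Suppose that $k$ is large and that $\Omega^k$ is not a minimal Cheeger set. Since $r_j=o(\e_j)$, Lemma \ref{lem:reduction} applies with the disjoint balls $B_{\delta\e_j}(x_j)$, $j\ge k$, in the role of $\D$. By Lemma \ref{lem:stab}, the resulting set $A$ has $|A|\le|B_1|/2$ and $0<|A|\le CF_3(A)$. In particular $I(A)\ne\emptyset$. With $j=\min I(A)$, $\e=\e_j$ and $F=F_3(A)$, we have
\begin{equation}\label{eq:F3}
F\le\frac{2\pi\beta\e^2}{|\log\e|},\qquad|A|\le C\e^2,\qquad|A\cap B_{\delta\e}(x_j)|\ge c\e^3.
\end{equation}
Let $a(\rho)=\rho^{-2}\Hm^2(A\cap\de B_\rho)$. By \eqref{eq:F3} we can choose radii $\rho_1<\rho_2$, outside the exceptional null set of the slicing formulas, such that
\[
|\rho_1-(1-\e)|<\delta\e,\qquad 1-\delta\e<\rho_2<1,\qquad a(\rho_1)\ge c\e^2,\qquad a(\rho_2)\le C\e.
\]
Set $\sigma=\nu_A\cdot x/|x|$, $\Gamma=\de^*A\cap\{\rho_1<|x|\le\rho_2\}$, and
\[
b(\rho)=a(\rho_1)+\int_{\Gamma\cap\{|x|\le\rho\}}\frac{|\sigma|}{|x|^2},\qquad\rho_1\le\rho\le\rho_2.
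\]
By \eqref{eq:GG}, $\int_\Gamma(1+\sigma)\le F/\rho_1$ and $\int_\Gamma\sigma_+\le F$. The Gauss--Green formula for the field $x/|x|^3$ then gives $0\le b-a\le8F$ a.e. Hence $c\e^2\le b\le C\e$ and $a=(1+o(1))b$. Since $b$ is nondecreasing and right-continuous, and $1-\sigma\le(1+\sigma)+2|\sigma|$,
\[
\int_\Gamma\frac{1-\sigma}{b(|x|)}\le\frac{CF}{\e^2}+2\log\frac{b(\rho_2)}{b(\rho_1)}\le2|\log\e|+C.
\]
By the isoperimetric inequality on the sphere, for a.e.\ $\rho\in(\rho_1,\rho_2)$,
\[
\Hm^1(\Gamma\cap\de B_\rho)\ge\rho\sqrt{a(\rho)(4\pi-a(\rho))}=(1+o(1))\sqrt{4\pi b(\rho)}.
\]
The coarea formula and the Cauchy--Schwarz inequality now give
\[
(1+o(1))\,4\pi(\rho_2-\rho_1)^2\le\bigg(\int_\Gamma\frac{\sqrt{1-\sigma^2}}{\sqrt{b(|x|)}}\bigg)^2\le\frac F{\rho_1}\big(2|\log\e|+C\big).
\]
Since $\rho_2-\rho_1\ge(1-2\delta)\e$, this contradicts \eqref{eq:F3} for large $k$.
\end{proof}

\begin{proof}[Proof of (ii)]
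Let $\Omega^k$ be self-Cheeger. By Corollary \ref{cor:rates}, $r_j=o(\e_j)$. Fix $\delta>0$, let $s$ be the geodesic distance from $x_j/|x_j|$ on $\de B_1$, and for large $j$ set
\[
\ell=\frac{\sqrt{\e_j}}{|\log\e_j|},\qquad u=(1+\delta)\e_j\min\Big\{1,\frac{\log_+(\ell/s)}{\log(\ell/\e_j)}\Big\}.
\]
Then $H_j\subset A_u$ and $\int u\le C\e_j\ell^2=o(\e_j^2/|\log\e_j|)$. By \eqref{eq:graph},
\[
4\pi r_j^2\le(1+o(1))\frac{\pi(1+\delta)^2\e_j^2}{\log(\ell/\e_j)}=(1+o(1))\frac{2\pi(1+\delta)^2\e_j^2}{|\log\e_j|}\qquad\text{as }j\to\infty.
\]
Since $\delta$ is arbitrary, $\limsup_j\e_j^{-2}|\log\e_j|\,r_j^2\le1/2$.
\end{proof}

\end{document}
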